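\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\brac}[1]{\left( #1\right)}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Sums of convex sets of different sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an unbalanced form of Erd\H{o}s's conjecture on sums of convex sets: for every $\epsilon>0$ there is $\delta>0$ such that $|A+B|\gg_\epsilon |A||B|^{1-\epsilon}$ whenever $A$ and $B$ are convex and $|B|\leq |A|^\delta$. We also prove the corresponding bound for the additive energy, and find the largest possible number of very rich differences of a convex set, up to a factor $|A|^{o(1)}$.
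\end{abstract}

\maketitle

\section{Introduction}

A finite set $A=\{a_1<\cdots<a_n\}\subset\bbr$ is called convex when its gaps
\[d_i=a_{i+1}-a_i\qquad(1\leq i\leq n-1)\]
increase strictly with $i$. Such a set ought to have very little additive structure. The best-known form of this expectation is a conjecture of Erd\H{o}s, recorded by Hegyv\'ari \cite{He86}, that $|A\pm A|\geq |A|^{2-o(1)}$. Cushman, Demeter, and Wu \cite{CDW26} recently proved that\footnote{We write $X\ll Y$, $Y\gg X$, or $X=O(Y)$ if $|X|\leq CY$ for a constant $C$, which may depend on any parameters shown as subscripts, and $X\asymp Y$ if $X\ll Y\ll X$. We also write $[K]=\{1,\ldots,K\}$.}
\[|A+A|\gg_\epsilon |A|^{8/5-\epsilon}\quad\textrm{ and }\quad |A-A|\gg_\epsilon |A|^{5/3-\epsilon}.\]

A stronger conjecture concerns the additive energy
\[E(A,B)=|\{(a,a',b,b')\in A^2\times B^2: a+b=a'+b'\}|=\sum_x r_{A-A}(x)r_{B-B}(x),\]
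where $r_{A-A}(x)$ is the number of ways to write $x=a-a'$. Bloom, F\"uhrer, and Roche-Newton \cite{BFR25} conjectured, with some hesitation, that $E(A):=E(A,A)\leq |A|^{2+o(1)}$ for convex $A$; the exponent $123/50$ was obtained by Bloom \cite{Bl25}. Since $E(A,B)^2\leq E(A)E(B)$, their conjecture is equivalent to the following statement about two sets.

\begin{conjecture}\label{conj}
If $A,B\subset\bbr$ are convex then $E(A,B)\leq (|A||B|)^{1+o(1)}$.
\end{conjecture}

By the Cauchy--Schwarz inequality $|A\pm B|\geq |A|^2|B|^2/E(A,B)$, so this would give $|A\pm B|\geq(|A||B|)^{1-o(1)}$, the two-set form of Erd\H{o}s's conjecture.

For convex $A$ and arbitrary $B$, the incidence method of Elekes, Nathanson, and Ruzsa \cite{ENR00} yields
\begin{equation}\label{eq:ENR}
|A+B|\gg |A||B|^{1/2}\quad\textrm{ and }\quad E(A,B)\ll |A||B|^{3/2}
\end{equation}
(see \cite{Li11}). Ruzsa and Solymosi \cite{RuSo22} discuss the first bound for sets $A$ which merely have distinct gaps, and for such sets it is tight. The improvements that began with Schoen and Shkredov \cite{ScSh11} concern convex sets of similar size. When $|B|$ is a small power of $|A|$ we know of no earlier improvement to \eqref{eq:ENR}. Our main result is that in this range one can go all the way to the conjectured exponent.

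\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is $\delta>0$ such that, if $A,B\subset\bbr$ are convex and $|B|\leq|A|^\delta$, then
\[E(A,B)\ll_\epsilon |A||B|^{1+\epsilon}\quad\textrm{ and hence }\quad |A\pm B|\gg_\epsilon |A||B|^{1-\epsilon}.\]
\end{theorem}

No regularity is assumed of either set, and nothing at all is lost in terms of $|A|$. One can take $\delta$ proportional to $\epsilon$; see Theorem~\ref{thm:explicit}. Some loss in terms of $|B|$ is needed in the energy bound, since the convex sets
\[L_n=\{-\log i:1\leq i\leq n\}\]
satisfy $E(L_n,L_k)\gg nk\log k$ for $k\leq n$.

The paper \cite{BFR25} constructs convex sets with $\gg|A|^{3/2}$ three-term arithmetic progressions, and predicts that this exponent is the largest possible. Theorem~\ref{thm:main} gives the unbalanced form of this prediction too. Under its hypotheses, and for any finite $C$, the number of solutions to $a+b=2c$ in $A\times B\times C$ is at most $(|C|E(A,B))^{1/2}\ll_\epsilon(|A||B|^{1+\epsilon}|C|)^{1/2}$.

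Our proof reduces the problem to multiplicative number theory. As a result, a standard hypothesis on the zeta function gives Conjecture~\ref{conj} in a range that does not depend on $\epsilon$.

\begin{theorem}\label{thm:lindelof}
Assume the Lindel\"of hypothesis. If $A,B\subset\bbr$ are convex and $|B|\leq |A|^{1/6}$ then $E(A,B)\ll_\epsilon |A|^{1+\epsilon}|B|$ for every $\epsilon>0$.
\end{theorem}

We also obtain a sharp unconditional result about a single convex set $A$ of size $n$. Conjecture~\ref{conj} is equivalent to the assertion that, for every $t$, at most $n^{2+o(1)}/t^2$ differences have $t$ or more representations. The Szemer\'edi--Trotter theorem gives $O(n^3/t^3)$, and Roche-Newton and Warren \cite{RoWa22} raised the problem of finding the true count. We solve this problem for large $t$.

\begin{theorem}\label{thm:rich}
If $A\subset\bbr$ is a convex set of size $n$ and $t\geq n^{9/10}$ then, for every $\epsilon>0$,
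\[|\{x\neq0: r_{A-A}(x)\geq t\}|\ll_\epsilon \frac{n^{2+\epsilon}}{t^2}.\]
\end{theorem}

This is best possible, apart from the $\epsilon$, for every integer $t\leq n/2$ in this range. Indeed, $\log(p/q)$ has at least $t$ representations in $L_n-L_n$ whenever $p,q\leq n/t$, and there are $\gg n^2/t^2$ such numbers. Theorem~\ref{thm:rich} also allows us to treat sets $B$ which are not convex.

\begin{corollary}\label{cor:anyB}
If $A\subset\bbr$ is convex and $B\subset\bbr$ is any non-empty set with $|B|\leq|A|^{1/10}$ then $E(A,B)\ll_\epsilon |A|^{1+\epsilon}E(B)^{1/2}$. In particular, if $B$ is a Sidon set then $|A+B|\gg_\epsilon|A|^{1-\epsilon}|B|$.
\end{corollary}

The idea behind these results is that most short stretches of a convex set are close to arithmetic progressions. If two translates of $A$ meet often near some point, then the ratio of their local gaps is close to a rational of small height, and a small set of reals cannot have many such ratios. For exact progressions this principle is due to Gilboa and Pinchasi \cite{GiPi14}, who counted cycles of rational ratios using the divisor bound. It is closely related to estimates for GCD sums \cite{DyHa86}, whose connection with the zeta function is well known (see, for example, \cite{LeRa17}). We also borrow the device of passing to consecutive representations, which is familiar from elementary work on convex sets \cite{Ga00,CDW26}, and a collinearity argument going back to Jarn\'ik \cite{Ja26}. The main new difficulty is that many different translates may have practically the same local gap. For Theorem~\ref{thm:main} we overcome this using the convexity of $B$, and for Theorem~\ref{thm:rich} by a rigidity property of $A$ (Lemma~\ref{lem:parallel}).

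To summarise, Conjecture~\ref{conj} now stands as follows.
\begin{itemize}
\item \emph{Sets of different sizes}: The conjectured exponent of $|B|$ is attained in the limit $\log|B|/\log|A|\to0$. On the Lindel\"of hypothesis the conjecture holds whenever $|B|\leq|A|^{1/6}$.
\item \emph{Rich differences}: The differences with at least $|A|^{9/10}$ representations contribute at most $|A|^{2+o(1)}$ to $E(A)$, as conjectured.
\item \emph{Sets of the same size}: The conjecture remains open, as does that of Erd\H{o}s. We do not improve the exponents known for $|A\pm A|$ or $E(A)$.
\end{itemize}

Section~\ref{sec-steps} records some elementary facts about convex sets, and Section~\ref{sec-graphs} contains the number theory. Theorems~\ref{thm:main} and \ref{thm:lindelof} are proved in Section~\ref{sec-energy}, and Theorem~\ref{thm:rich} and Corollary~\ref{cor:anyB} in Section~\ref{sec-rich}.

\section{Consecutive representations in a convex set}\label{sec-steps}

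From now on $A=\{a_1<\cdots<a_n\}$ is convex, with gaps $d_1<\cdots<d_{n-1}$. A \emph{chord} is a non-empty interval of integers $P=\{i,\ldots,i+u-1\}\subseteq[n-1]$. Its \emph{size} is $u$, its \emph{length} is $\ell(P)=a_{i+u}-a_i$, and its \emph{variation} is $\log(d_{i+u-1}/d_i)$. Convexity has the following two consequences.
\begin{enumerate}[(C1)]
\item Among chords of a given size, the length is a strictly increasing function of the first element.
\item If $P$ has variation at most $\eta$ and $h\in P$ then $\abs{\log\ell(P)-\log|P|-\log d_h}\leq\eta$.
\end{enumerate}

Given $\sigma>0$, a \emph{solution} for $\sigma$ is a pair $(i,j)$ with $a_j-a_i=\sigma$. We order the solutions by $i$, or equivalently by $j$. Two consecutive solutions $(i,j)$ and $(i+u,j+v)$ form a \emph{step} of $\sigma$, with \emph{sizes} $(u,v)$. A step has a \emph{lower chord} $\{i,\ldots,i+u-1\}$ and an \emph{upper chord} $\{j,\ldots,j+v-1\}$. These have the same length, and so $v<u$ by (C1). The lower chords of the steps of $\sigma$ are pairwise disjoint, as are the upper chords.

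\begin{lemma}\label{lem:steps}
Let $\sigma,\eta>0$ and $K\geq1$.
\begin{enumerate}[(a)]
\item At most $n/K$ steps of $\sigma$ have $u>K$.
\item At most $K$ solutions for $\sigma$ have $j-i\leq K$.
\item If $h$ lies in a chord of a step of $\sigma$ other than the first step, then $\sigma/n^2\leq d_h\leq\sigma$.
\item Only $O(1+\eta^{-1}\log n)$ steps of $\sigma$ have a chord of variation greater than $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the lower chords are disjoint, and (b) because $j-i$ strictly decreases at each step.

For (c), consider any step from $(i,j)$ to $(i+u,j+v)$. Its largest gap is $d_{j+v-1}\leq a_{j+v}-a_{i+u}=\sigma$. Also $\sigma=a_j-a_i\leq nd_j$, so both chords have length at least $\sigma/n$, and hence $d_{i+u-1}\geq\sigma/n^2$. All gaps occurring in later steps are larger than $d_{i+u-1}$.

By (c), if we omit the first step then the variations of the lower chords sum to at most $2\log n$, and likewise for the upper chords. This gives (d).
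\end{proof}

\section{Graphs with nearly rational ratios}\label{sec-graphs}

Let $K$ be a positive integer and $\theta>0$. A \emph{$(K,\theta)$-graph} consists of a finite set $V$, a function $\lambda:V\to\bbr$, and sets $\cE_{u,v}\subseteq V\times V$ for $u,v\in[K]$, such that
\begin{enumerate}[(G1)]
\item $(y,y')\in\cE_{u,v}$ if and only if $(y',y)\in\cE_{v,u}$,
\item for each $y,u,v$ there is at most one $y'$ with $(y,y')\in\cE_{u,v}$, and
\item if $(y,y')\in\cE_{u,v}$ then $\abs{\lambda(y)+\log u-\lambda(y')-\log v}\leq\theta$.
\end{enumerate}
Its \emph{matrix} is the non-negative symmetric matrix
\[M(y,y')=\sum_{u,v\in[K]}\frac{1_{\cE_{u,v}}(y,y')}{\sqrt{uv}},\]
and $\norm{M}$ denotes the operator norm on $\ell^2(V)$. The following lemma is a spectral version of the cycle count in \cite{GiPi14}. What matters for us is that it uses only short cycles, and so tolerates an error in (G3).

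\begin{lemma}\label{lem:graph}
If $s$ is a positive integer and $2s\theta K^{2s}<1$ then the matrix of any $(K,\theta)$-graph satisfies
\[\norm{M}\leq|V|^{\frac1{2s}}(1+2s\log K)^{2s}.\]
\end{lemma}

\begin{proof}
The trace of $M^{2s}$ counts closed walks with labels $(u_1,v_1),\ldots,(u_{2s},v_{2s})$, each with weight $\prod_l(u_lv_l)^{-1/2}$. By (G2), a walk is determined by its starting point and its labels. Summing (G3) around a closed walk gives
\[\abs{\log(u_1\cdots u_{2s})-\log(v_1\cdots v_{2s})}\leq2s\theta<K^{-2s}.\]
Both products are integers of size at most $K^{2s}$, so they are equal. Let $\tau_m$ denote the $m$-fold divisor function. Using $\tau_m^2\leq\tau_{m^2}$, we obtain
\[\norm{M}^{2s}\leq\operatorname{tr}M^{2s}\leq|V|\sum_{h\leq K^{2s}}\frac{\tau_{2s}(h)^2}{h}\leq|V|(1+2s\log K)^{4s^2}.\qedhere\]
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:lindelof}.

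\begin{lemma}\label{lem:graphLH}
Assume the Lindel\"of hypothesis. If $\theta\leq1$ then the matrix of any $(K,\theta)$-graph satisfies $\norm{M}\ll_\epsilon\theta K|V|+(K/\theta)^\epsilon$.
\end{lemma}

\begin{proof}
Let $D(\tau)=\sum_{u\leq K}u^{-1/2+i\tau}$. We use the standard fact that the Lindel\"of hypothesis implies
\begin{equation}\label{eq:LH}
|D(\tau)|^2\ll_\epsilon\frac{K}{1+\tau^2}+\brac{K(1+|\tau|)}^\epsilon\qquad(\tau\in\bbr).
\end{equation}
This follows from the truncated Perron formula on moving the contour to just right of the critical line, the first term coming from the pole of $\zeta$.

It suffices to bound $\langle Mw,w\rangle$ for non-negative unit vectors $w$. For $c\in\bbz$ let $V_c=\{y:\floor{\lambda(y)/\theta}=c\}$, and let $W_c$ be the norm of the restriction of $w$ to $V_c$. Each $\cE_{u,v}$ is a matching, so by the Cauchy--Schwarz inequality
\[\sum_{(y,y')\in\cE_{u,v}\cap(V_c\times V_{c'})}w(y)w(y')\leq W_cW_{c'}.\]
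By (G3) this sum is empty unless $|c-c'+\theta^{-1}\log(u/v)|\leq2$. The function $\int_{-1}^1(1-|\xi|)e^{i\xi x}\,d\xi$ is non-negative, and exceeds $1/2$ when $|x|\leq2$. Hence, with $F(\xi)=\sum_cW_ce^{ic\xi}$,
\[\langle Mw,w\rangle\leq2\int_{-1}^1|F(\xi)|^2|D(\xi/\theta)|^2\,d\xi.\]
We now insert \eqref{eq:LH}, using $|F|^2\leq|V|$ for the first term and $\int_{-1}^1|F|^2\leq2\pi$ for the second.
\end{proof}

\section{Bounding the energy of two convex sets}\label{sec-energy}

We derive Theorem~\ref{thm:main} from the following more precise statement, by taking $s>1/(2\epsilon)$ and $\delta=1/(2s+2)$.

\begin{theorem}\label{thm:explicit}
Let $s\geq2$ be an integer. If $A,B\subset\bbr$ are convex, with $|B|\geq2$ and $|A|\geq|B|^{2s+2}$, then
\[E(A,B)\ll_s|A||B|^{1+\frac1{2s}}(\log|B|)^{2s}.\]
\end{theorem}

Both this and Theorem~\ref{thm:lindelof} rest on the next proposition.

\begin{proposition}\label{prop:reduction}
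Let $A$ and $B$ be convex sets of sizes $n$ and $k$, where $k\geq2$ and $n\geq k^6$, and let $\theta=2k(\log n)/n$. Suppose that $N\geq1$, and that the matrix of every $(k,\theta)$-graph on at most $k$ vertices has norm at most $N$. Then $E(A,B)\ll Nnk$.
\end{proposition}

\begin{proof}
Note that $\theta\leq1$. Let $G=k^4+k$. For $b\in B$ other than $\min B$, let $\Delta(b)$ be the distance from $b$ to the preceding element of $B$. Call a pair $(a_i,b)\in A\times B$ \emph{sparse} if
\[b\neq\min B,\qquad i+G\leq n,\quad\textrm{ and }\quad a_{i+G}-a_i\leq\Delta(b),\]
and \emph{dense} otherwise. Split the representation function of $A+B$ into its sparse and dense parts, and use $(r+r')^2\leq2r^2+2r'^2$. The diagonal contributes $O(nk)$, so it suffices to count the solutions to
\begin{equation}\label{eq:quad}
a_i+b'=a_j+b,\qquad b<b',
\end{equation}
in which $(a_i,b')$ and $(a_j,b)$ are both dense or both sparse. Here $(i,j)$ is a solution for $\sigma=b'-b$.

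\medskip\noindent\emph{Dense solutions.} We claim that $j-i<kG$ if $(a_i,b')$ is dense. This is clear if $i+G>n$. Otherwise, since $B$ is convex,
\[a_j-a_i=b'-b\leq k\Delta(b')<k(a_{i+G}-a_i),\]
and the claim follows from the convexity of $A$. By Lemma~\ref{lem:steps}(b) there are at most $k^3G\ll k^7\leq nk$ dense solutions in all.

\medskip\noindent\emph{Ambiguous indices.} Say that $h\in[n-1]$ is \emph{ambiguous} for $(u,v)\in[k]^2$ if there are chords $P,R$ of size $u$, both containing $h$, and chords $P',R'$ of size $v$, such that
\[\ell(P)=\ell(P'),\qquad\ell(R)=\ell(R'),\quad\textrm{ and }\quad\min R'\geq\min P'+k^4.\]
Suppose that $h_1<\cdots<h_m$ are ambiguous for $(u,v)$ and spaced at least $k$ apart, with associated chords $P_l,R_l,P'_l,R'_l$. Then $\min R_l<\min P_{l+1}$, so (C1) gives $\ell(R'_l)<\ell(P'_{l+1})$. By (C1) again,
\[\min P'_{l+1}>\min R'_l\geq\min P'_l+k^4.\]
Therefore $m\ll n/k^4$, and only $O(n/k^3)$ indices are ambiguous for $(u,v)$. Call an index ambiguous if it is ambiguous for some $(u,v)\in[k]^2$. There are $O(n/k)$ of these.

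\medskip\noindent\emph{Sparse solutions.} If $(a_i,b)$ is sparse then so is $(a_{i'},b)$ for all $i'<i$. For fixed $b<b'$, the sparse solutions to \eqref{eq:quad} therefore form an initial segment of the solutions for $b'-b$. Call a step between two of them \emph{good} if $u\leq k$, both chords have variation at most $\theta/2$, and neither chord contains an ambiguous index. By Lemma~\ref{lem:steps}(a) and (d), and because an index lies in at most two chords of steps of $b'-b$, all but $O(n/k)$ of these steps are good. Summing over $b<b'$, it remains to show that the total number of good steps is at most $Nnk$.

A good step for $b<b'$, from $(i,j)$ to $(i+u,j+v)$, is said to \emph{cover} the interval
\[[a_i+b',a_{i+u}+b')=[a_j+b,a_{j+v}+b).\]
Write $z$ for the length of this interval. The number of good steps is then
\begin{equation}\label{eq:integral}
\int_\bbr\ \sum_{\textrm{good steps covering }x}\frac1z\ dx.
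\end{equation}

Fix $x\in\bbr$. Let $V_x$ be the set of $b\in B$ for which $a_h\leq x-b<a_{h+1}$ for some $h=h(b)$ with $(a_h,b)$ sparse, and let $\lambda(b)=\log d_{h(b)}$. If $b<b'$ both lie in $V_x$ then
\[x-b\geq x-b'+\Delta(b')\geq a_{h(b')}+\Delta(b')\geq a_{h(b')+G},\]
and hence
\begin{equation}\label{eq:separated}
h(b)\geq h(b')+G.
\end{equation}

If a good step for $b<b'$ with sizes $(u,v)$ covers $x$, then $b,b'\in V_x$, the lower chord contains $h(b')$, and the upper chord contains $h(b)$. For each such step we put $(b',b)$ in $\cE_{u,v}$ and $(b,b')$ in $\cE_{v,u}$. Different steps give different edges, as the steps for a given pair $b<b'$ cover disjoint intervals.

We claim that this is a $(k,\theta)$-graph on $V_x$. Property (G1) is clear. By (C2), both $\lambda(b')+\log u$ and $\lambda(b)+\log v$ are within $\theta/2$ of $\log z$. This gives (G3), and also
\begin{equation}\label{eq:weight}
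\frac1z\leq\frac{2}{\sqrt{uv\,d_{h(b)}d_{h(b')}}}.
\end{equation}
For (G2), suppose that $(y,y_1),(y,y_2)\in\cE_{u,v}$ with $y_1\neq y_2$. Then two chords of size $u$ contain $h(y)$, and they have the same lengths as two chords of size $v$ containing $h(y_1)$ and $h(y_2)$ respectively. By \eqref{eq:separated}, the first elements of the latter two chords differ by at least $G-k=k^4$. Thus $h(y)$ is ambiguous, which is impossible since it lies in a chord of a good step.

Let $M$ be the matrix of this graph and let $w(b)=d_{h(b)}^{-1/2}$. Each step covering $x$ is counted twice in $M$, so \eqref{eq:weight} gives
\[\sum_{\textrm{good steps covering }x}\frac1z\leq\langle Mw,w\rangle\leq N\sum_{b\in V_x}\frac1{d_{h(b)}}.\]
On integrating over $x$, each pair $(h,b)\in[n-1]\times B$ contributes at most $1$ to the final sum. Therefore \eqref{eq:integral} is at most $Nnk$, as required.
\end{proof}

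\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $n=|A|$ and $k=|B|$. We may assume that $n$ is large in terms of $s$, since otherwise $k$ is bounded and $E(A,B)\leq nk^2$ suffices. With $\theta$ as in Proposition~\ref{prop:reduction},
\[2s\theta k^{2s}=\frac{4sk^{2s+1}\log n}{n}\leq4sn^{-\frac1{2s+2}}\log n<1.\]
By Lemma~\ref{lem:graph} we can take $N=k^{1/(2s)}(1+2s\log k)^{2s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lindelof}]
The case $k=1$ is trivial. Otherwise $\theta k^2\ll1$ and $k/\theta\leq n$, so by Lemma~\ref{lem:graphLH} we can take $N\ll_\epsilon n^\epsilon$ in Proposition~\ref{prop:reduction}.
\end{proof}

\section{Rich differences in convex sets}\label{sec-rich}

The aim of this section is to prove Theorem~\ref{thm:rich}. Fix a positive integer $s$, on which all implied constants may depend, and assume that $n$ is large in terms of $s$. We may assume that $n^{9/10}\leq t\leq n$. Let
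\[K=\lceil4n/t\rceil\ll n^{1/10},\qquad\Lambda=n^{4/9},\quad\textrm{ and }\quad\eta=\frac{\Lambda\log n}{n}.\]
Call a step \emph{short} if $u\leq K$, and call a short step \emph{flat} if both of its chords have variation at most $n^{-s}$. The flat steps are easily counted.

\begin{lemma}\label{lem:flat}
The total number of flat steps, over all $\sigma>0$, is
\[\ll Kn^{1+\frac1{2s}}(\log n)^{2s}.\]
\end{lemma}

\begin{proof}
Take $V=[n-1]$ and $\lambda(i)=\log d_i$. For each flat step from $(i,j)$ to $(i+u,j+v)$, put $(i,j)$ in $\cE_{u,v}$ and $(j,i)$ in $\cE_{v,u}$. Then (G2) follows from (C1), and (G3) with $\theta=2n^{-s}$ follows from (C2). Every edge has weight at least $1/K$, so the number of flat steps is at most $Kn\norm{M}$. Since $2s\theta K^{2s}<1$, we can apply Lemma~\ref{lem:graph}.
\end{proof}

For the other steps we need to localise. Partition $[n-1]$ into \emph{cells} according to the values of $\floor{h/\Lambda}$ and $\floor{\eta^{-1}\log d_h}$. Each cell is an interval of $O(\Lambda)$ integers, on which $d_h$ varies by a factor of at most $e^\eta$.

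By Lemma~\ref{lem:steps}(c), the chords of the steps of $\sigma$, apart from the first step, meet only $O(n/\Lambda+\eta^{-1}\log n)=O(n/\Lambda)$ cells. The lower and upper chords both move to the right as we go through the steps. It follows that all but $O(n/\Lambda)$ steps of $\sigma$ have their lower chord inside a single cell $I$ and their upper chord inside a single cell $J$, and that only $O(n/\Lambda)$ pairs $(I,J)$ arise in this way.

The \emph{strand} $(\sigma,I,J)$ is the set of short steps of $\sigma$ which are not flat, and whose lower and upper chords lie in $I$ and $J$ respectively. Call a strand \emph{heavy} if it has at least $c\Lambda/K$ steps. We choose the constant $c>0$ so small that, for every $\sigma$, the strands which are not heavy contain at most $n/K$ steps of $\sigma$ between them.

\begin{lemma}\label{lem:line}
The endpoints of the steps in a non-empty strand all lie on one line $j=(q/p)i+\gamma$, where $1\leq q<p\leq K$ are coprime and $p\gamma\in\bbz$.
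\end{lemma}

\begin{proof}
Take one step in the strand $(\sigma,I,J)$, and write the ratio $u/v$ of its sizes as $p/q$ in lowest terms. Let $(i,j)$ and $(i+U,j+U')$ be any two endpoints of steps in the strand, with $U>0$. They determine a chord of size $U$ inside $I$ and a chord of size $U'$ inside $J$, of equal length. Thus $U/U'$ and $p/q$ are each the ratio of an average of gaps from $J$ to an average of gaps from $I$, and they differ by a factor of at most $e^{2\eta}$. Therefore
\[|qU-pU'|\ll K\Lambda\eta\ll n^{\frac1{10}+\frac89-1}\log n=o(1),\]
and so the integer $qU-pU'$ is zero.
\end{proof}

Divide each cell into \emph{slots} of $K$ consecutive integers, the last of which may be shorter. A step from $(i,j)$ \emph{starts} in the slot containing $i$. The next lemma is the heart of the proof. Roughly, the values of $a_j-a_i$ along two parallel lines drift apart as the gaps grow, so they cannot both stay constant for long.

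\begin{lemma}\label{lem:parallel}
Suppose that two strands $(\sigma_1,I,J_1)$ and $(\sigma_2,I,J_2)$ lie on distinct lines with the same slope $q/p$. Then there are only $O(pK\log n)$ slots in which steps of both strands start.
\end{lemma}

\begin{proof}
Let the lines be the graphs of $h_e(x)=qx/p+\gamma_e$ for $e=1,2$, where $\gamma_2-\gamma_1\geq1/p$. Let $f:[1,n]\to\bbr$ be the piecewise linear function with $f(i)=a_i$, and let $f'(x)=d_{\floor{x}}$. Consider the non-decreasing functions
\[g_0=f',\qquad g_e=\frac qp\,f'\circ h_e\quad(e=1,2),\quad\textrm{ and }\quad\Phi=g_0+g_1+g_2.\]

To a shared slot with first element $x_0$ associate the real interval $W=[x_0,x_0+2K)$, which contains both ends of the lower chord of a step from each strand. Keep every second shared slot, so that these intervals are disjoint, and then discard the first and the last. Each remaining $W$ lies between two steps of each strand. Hence $\floor{x}\in I$ and $\floor{h_e(x)}\in J_e$ for all $x\in W$. In particular $g_0,g_1,g_2\asymp d$ on $W$, where $d=d_{\min I}$.

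Let $\omega(W)$ be the oscillation of $\Phi$ on $W$, which is the sum of the oscillations of $g_0$, $g_1$, and $g_2$. Steps in a strand are not flat, so $n^{-s}d\ll\omega(W)\ll d$. By the pigeonhole principle there is some $\omega>0$ such that a proportion $\gg1/\log n$ of the intervals satisfy $\omega\leq\omega(W)<2\omega$. List these from left to right as $W_1,\ldots,W_L$. It suffices to show that $L\ll qK$, and we may assume that $L\geq3$.

The function $\phi_e=f\circ h_e-f$ has right derivative $g_e-g_0$, and it takes the value $\sigma_e$ at two distinct points of each $W_l$. Thus $g_e-g_0$ is non-negative somewhere in $W_l$ and non-positive somewhere in $W_l$. It follows that, throughout $W_l$,
\begin{equation}\label{eq:close}
|g_e-g_0|\leq2\omega\quad\textrm{ and }\quad|\phi_e-\sigma_e|\leq4K\omega.
\end{equation}

Let $x$ and $x'$ be the left endpoints of $W_1$ and $W_L$, and let $\psi=\phi_2-\phi_1$. On the one hand, \eqref{eq:close} gives $\psi(x')-\psi(x)\leq16K\omega$. On the other hand,
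\[\psi(x')-\psi(x)=\int_0^{\gamma_2-\gamma_1}\brac{f'(h_1(x')+y)-f'(h_1(x)+y)}dy.\]
The integrand is non-negative, and for $0\leq y\leq1/p$ we have $h_1(x)+y\leq h_1(x+1)$. Restricting to this range of $y$ gives
\[\psi(x')-\psi(x)\geq\frac{f'(h_1(x'))-f'(h_1(x+1))}{p}=\frac{g_1(x')-g_1(x+1)}{q}.\]
By \eqref{eq:close} we have $|\Phi-3g_1|\leq6\omega$ at both $x+1\in W_1$ and $x'\in W_L$. Between these two points lie $W_2,\ldots,W_{L-1}$, so $\Phi(x')-\Phi(x+1)\geq(L-2)\omega$. Combining these estimates,
\[\frac{(L-14)\omega}{3q}\leq\psi(x')-\psi(x)\leq16K\omega,\]
and hence $L\leq14+48qK$.
\end{proof}

\begin{lemma}\label{lem:heavy}
The total number of steps in heavy strands, over all $\sigma>0$, is $O(nK)$.
\end{lemma}

\begin{proof}
Fix a cell $I$ and a slope $q/p$. Suppose there are $m\geq1$ heavy strands with lower cell $I$ and this slope, containing $X$ steps in all. Then $m\ll XK/\Lambda$. Also $|I|\geq c\Lambda/K\geq K$, so the number $T$ of slots in $I$ satisfies $T\ll|I|/K\ll\Lambda/K$.

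We count ordered pairs of these steps which start in the same slot. By the Cauchy--Schwarz inequality there are at least $X^2/T$ such pairs. A step is determined by its first endpoint, and a line of slope $q/p$ has at most $2K/p$ integer points above any slot. Hence at most $2KX/p$ of the pairs lie on a common line. By Lemma~\ref{lem:parallel}, the number of pairs on different lines is
\[\ll m^2\brac{\frac Kp}^2pK\log n\ll\frac{X^2K^5\log n}{\Lambda^2}\ll\frac{X^2}{T}\cdot\frac{K^4\log n}{\Lambda}.\]
Since $K^4\ll n^{2/5}$ and $\Lambda=n^{4/9}$, this is at most $X^2/(2T)$. It follows that
\[X\ll\frac{TK}{p}\ll\frac{|I|}{p}.\]
Summing over all cells $I$ and all $1\leq q<p\leq K$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
By symmetry it is enough to count those $\sigma>0$ with $r_{A-A}(\sigma)\geq t$. Such a $\sigma$ has at least $t-1$ steps. Of these, at most $n/K\leq t/4$ are not short, at most $t/4$ belong to strands which are not heavy, and $O(n/\Lambda)=o(t)$ have a chord which does not lie in a single cell. Thus at least $t/4$ steps of $\sigma$ are flat or belong to a heavy strand. By Lemmas~\ref{lem:flat} and \ref{lem:heavy}, the number of such $\sigma$ is
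\[\ll\frac{Kn^{1+\frac1{2s}}(\log n)^{2s}}{t}\ll\frac{n^{2+\frac1s}}{t^2},\]
and it remains to take $s\geq1/\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anyB}]
Let $k=|B|$. In the sum $E(A,B)=\sum_xr_{A-A}(x)r_{B-B}(x)$, the term $x=0$ and the terms with $r_{A-A}(x)<n/k$ together contribute at most $2nk\leq2nE(B)^{1/2}$. Since $n/k\geq n^{9/10}$, Theorem~\ref{thm:rich} and a dyadic decomposition show that the remaining $x$ satisfy $\sum r_{A-A}(x)^2\ll_\epsilon n^{2+\epsilon}$. The energy bound now follows from the Cauchy--Schwarz inequality. If $B$ is Sidon then $E(B)\leq2k^2$, which gives the bound for $|A+B|$.
\end{proof}

We finish by noting where the method stops. The exponents $1/6$ in Theorem~\ref{thm:lindelof} and $9/10$ in Theorem~\ref{thm:rich} have not been optimised. However, a typical chord of size $k$ determines the local gap only up to a relative error of about $k/n$, while the fractions of height at most $k$ are typically about $k^{-2}$ apart. Once $k$ exceeds $n^{1/3}$, therefore, condition (G3) places essentially no restriction on the ratio of two comparable gaps, and some further idea will be needed to approach the case $|A|=|B|$.

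\end{document}
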